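\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=31mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\mathbb B}
\newcommand{\cK}{\mathcal K}
\newcommand{\OT}{\mathrm{OT}}
\newcommand{\EOT}{\mathrm{EOT}}
\newcommand{\ROT}{\mathrm{ROT}}
\newcommand{\Ent}{\mathrm{Ent}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the Sharp Asymptotics\\ for Regularized Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-1.5em}

\begin{abstract}
Cardoso-Perell\'o, Gonz\'alez-Sanz and Nutz found the exact behavior of the entropic and $L^p$-regularized transport costs as the regularization vanishes. We give a short, self-contained proof of their theorems that treats entropy and all $1<p<\infty$ together. The main step is the Metropolis--Hastings rule: we take the pointwise minimum of the locally optimal kernel and its transpose. This gives a subcoupling with the optimal asymptotic cost, and its missing mass tends to zero because translations are continuous in $L^1$. One block coupling restores that mass. The argument needs no discretization of the densities and no boundary analysis. For $p>2$, it uses only a lower bound on the mass of small balls.
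\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\mu,\nu$ be probability measures on $\R^d$, let $\Pi(\mu,\nu)$ be the set of their couplings, and let
\[
\OT(\mu,\nu):=\inf_{\gamma\in\Pi(\mu,\nu)}\int\|x-y\|^2\,d\gamma .
\]
Two penalized versions of this problem are in common use. Entropic optimal transport (EOT) is valued for its fast algorithms \cite{Cuturi}, and $L^p$-regularized transport ($p$-ROT, $1<p<\infty$) for its sparse optimizers \cite{BSR}. Their values are
\begin{align*}
\EOT_\eps(\mu,\nu)&:=\inf_{\gamma}\left\{\int\|x-y\|^2\,d\gamma+\eps\int\log\frac{d\gamma}{d(\mu\otimes\nu)}\,d\gamma\right\},\\
\ROT_{\eps,p}(\mu,\nu)&:=\inf_{\gamma}\left\{\int\|x-y\|^2\,d\gamma+\eps\int\Big(\frac{d\gamma}{d(\mu\otimes\nu)}\Big)^p\,d(\mu\otimes\nu)\right\},
\end{align*}
where $\gamma$ ranges over the elements of $\Pi(\mu,\nu)$ with $\gamma\ll\mu\otimes\nu$. As $\eps\to0$, the gap to $\OT(\mu,\nu)$ was computed by Cardoso-Perell\'o, Gonz\'alez-Sanz and Nutz \cite{CGN}, up to $o(\eps)$ for EOT and up to $o(\eps^{2/(d(p-1)+2)})$ for $p$-ROT. For EOT and for $p\le2$, their densities may be discontinuous and unbounded, and the supports are arbitrary.

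\paragraph{Contributions.}
We reprove the two main theorems of \cite{CGN} in full, including the cases where the limit is infinite. The hard part is to build a nearly optimal coupling with the exact marginals. In \cite{CGN}, this is done three times: for $p\le2$, for $p>2$ and for EOT. Each time, the density is approximated by step functions, the Hessian of the Brenier potential is frozen on each step, and these approximations are removed by further limits. The leftover mass is handled by a theorem on optimal quantization or, for $p>2$, by separate constructions in the bulk and in a boundary layer.

Here one formula replaces the three constructions. If $g(x,y)$ is a joint density with the correct first marginal, then
\begin{equation}\label{eq:MH}
\min\{g(x,y),\,g(y,x)\}
\end{equation}
has two equal marginals, and both lie below the prescribed one. We apply \eqref{eq:MH} directly to the locally optimal kernel, with its variable and merely measurable coefficients (Lemma~\ref{le:lead}). We then show that any marginal defect that vanishes in $L^1$ can be filled at negligible cost, wherever it is located (Lemma~\ref{le:rem}). The lower bound uses Young's inequality and the same continuity of translations as Lemma~\ref{le:lead}. Only textbook analysis is required.

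The proof also gives slightly more. For $p>2$, it does not use continuity or boundedness of the densities, and it uses the Lipschitz boundary only through a lower bound on the mass of balls.

\paragraph{Relation to previous results.}
For regular, compactly supported marginals, the entropic limit is due to Pal \cite{Pal}; see also Conforti and Tamanini \cite{CT}. The limit for $p=2$ is due to Garriz-Molina, Gonz\'alez-Sanz and Mordant \cite{GGM}. The Gaussian and Barenblatt profiles come from \cite{Pal,GGM}, and rates without sharp constants are in \cite{CPT,EN}.

We keep several ideas of \cite{CGN}: the reduction to self-couplings, the perturbation of one Kantorovich potential in the lower bound, and the plan of completing a subcoupling by blocks. For $p>2$, we also keep the devices of holding back a fraction of the mass and of using Voronoi cells. Block couplings go back at least to \cite{CDPS}, and completing a subcoupling by a product is the rounding step of \cite{AWR}. Our partition for $p\le2$ is a companding quantizer \cite{Bennett}; it replaces Pierce's quantization bound \cite[Section~6]{GL}. Formula \eqref{eq:MH} is the accepted part of a Metropolis--Hastings step \cite{Hastings,Tierney,BD}. We are not aware of an earlier use of it for these asymptotics.

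Two later papers study related limits under different hypotheses. Nenna, Pass, Pegon and Tocquec \cite{NPPT} obtain a $\Gamma$-expansion of EOT for general non-degenerate costs and regular marginals with compact support. They correct the marginals by a Wasserstein estimate and the shadow construction. Yang \cite{Yang} treats general penalties with finite slope at zero, for convex compact supports and densities bounded above and below, and does not need \ref{A2} below. Like ours, that argument rescales, minimizes at each source point and uses continuity of translations; it recovers the second marginal by redistributing mass on two scales. Neither setting contains that of \cite{CGN}.

\paragraph{Organization of the paper.}
Section~\ref{se:main} states the theorems and outlines the argument. Section~\ref{se:lower} reduces them to one limit and proves the lower bound. Section~\ref{se:upper} proves the upper bound. Section~\ref{se:omitted} contains two routine verifications concerning the hypotheses.

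\section{Main results}\label{se:main}

\subsection{General notation}

The open ball is $\ball(x,r)$, the area of the unit sphere in $\R^d$ is $\omega_{d-1}$, and $B(\cdot,\cdot)$ is the beta function. We write $\|z\|_A^2=\langle z,Az\rangle$ and $a_\pm=\max\{\pm a,0\}$. The total mass of a measure $\gamma$ is $|\gamma|$, and $\|\cdot\|_1$ is the $L^1$ norm for Lebesgue measure. We fix finite Borel versions $f=f_\mu$ and $f_\nu$ of the marginal densities. Constants $C$ may change from line to line, but never depend on $\eps$.

\subsection{Assumptions}

The following are in force throughout.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item\label{A1} The measures $\mu,\nu$ are absolutely continuous and have finite second moments.
\item\label{A2} We have $\nu=T_\#\mu$ with $T=\nabla\varphi$, where $\varphi\in C^2(\R^d)$ and $A:=\nabla^2\varphi$ satisfies $\sigma_mI\preceq A\preceq\sigma_MI$ on $\R^d$, for constants $0<\sigma_m\le\sigma_M<\infty$.
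\end{enumerate}
Each upper bound needs one of two further conditions.
\begin{enumerate}
\item[(M)] For some $\beta>0$, the weight $w(x):=(1+\|x\|)^{2+\beta}$ belongs to $L^1(\mu)$.
\item[(L)] For some $\kappa>0$, we have $\mu(\ball(x,r))\ge\kappa r^d$ for all $x\in\supp\mu$ and $0<r\le1$.
\end{enumerate}
For $p>2$, it is assumed in \cite[(H1), (H2)]{CGN} that both supports are closures of bounded open sets with Lipschitz boundary, on which the densities are continuous and lie between two positive constants. This is stronger than (L).

\begin{lemma}\label{le:lipschitz}
If $\supp\mu$ is the closure of a bounded open set $\Omega$ with Lipschitz boundary and $\inf_\Omega f>0$, then {\rm(L)} holds.
\end{lemma}

The proof is in Section~\ref{se:omitted}.

\subsection{Results}

Put $D:=d(p-1)+2$. For $p>1$, define
\begin{gather*}
\mathfrak B_{d,p}:=\frac{p^{d/2}}2\,\omega_{d-1}B\Big(\frac p{p-1},\frac d2\Big),\qquad
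\mathfrak C_{d,p}:=\frac{pD}{d(p-1)+2p}\,\mathfrak B_{d,p}^{-2(p-1)/D},\\
\cK(\mu,\nu,p):=\int\big[f_\mu(x)f_\nu(T(x))\big]^{-(p-1)/D}\,d\mu(x)\in[0,\infty].
\end{gather*}
The next two statements contain Theorems~2.1 and~2.2 of \cite{CGN}.

\begin{theorem}[$p$-ROT]\label{th:p}
Assume \ref{A1} and \ref{A2}, and let $1<p<\infty$. Suppose that one of the following holds:
\begin{enumerate}[label={\rm(\roman*)}]
\item $p\le2$ and {\rm(M)};
\item $p>2$ and {\rm(L)};
\item $\cK(\mu,\nu,p)=\infty$.
\end{enumerate}
Then
\[
\lim_{\eps\to0^+}\frac{\ROT_{\eps,p}(\mu,\nu)-\OT(\mu,\nu)}{\eps^{2/D}}=\mathfrak C_{d,p}\,\cK(\mu,\nu,p).
\]
The limit is finite under {\rm(i)} or {\rm(ii)}.
\end{theorem}

Let $\Ent(\mu):=\int\log f_\mu\,d\mu$, and likewise for $\nu$. By \ref{A1}, these integrals exist in $(-\infty,\infty]$, because $a(\log a)_-\le a\|x\|^2+e^{-\|x\|^2}$ for all $a>0$ and $x\in\R^d$.

\begin{theorem}[EOT]\label{th:eot}
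Assume \ref{A1}, \ref{A2} and {\rm(M)}. Then, in $[-\infty,\infty)$,
\[
\lim_{\eps\to0^+}\frac{\EOT_\eps(\mu,\nu)-\OT(\mu,\nu)+\frac d2\eps\log(\pi\eps)}{\eps}=-\frac{\Ent(\mu)+\Ent(\nu)}2 .
\]
\end{theorem}

\subsection{Proof idea}

After pulling the target back by $T$, we look for a coupling of $\mu$ with itself that moves each point $x$ to $x+hz$, where $h=\eps^{1/D}$. If we drop the second marginal constraint, the law of $z$ can be optimized separately for each $x$. In the limit $h\to0$, this gives an explicit profile, an optimal value $v(x)$, and the lower bound $\int v\,d\mu$.

The resulting joint density $G(x,z)$ does not depend on $h$ and is even in $z$. Transposing the two points turns it into $G(x+hz,-z)$, which converges to $G$ in $L^1$. So the minimum \eqref{eq:MH} loses only $o(1)$ of the mass. No rate is needed, because the cost of filling in the missing mass tends to zero with that mass.

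\section{Lower bound}\label{se:lower}

From now on, $p=1$ stands for EOT. For all $p\ge1$, set $h:=\eps^{1/D}$ and
\[
\ell(a):=\begin{cases}\log a,&p=1,\\ a^{p-1},&p>1,\end{cases}
\qquad U(a):=a\,\ell(a),\qquad U(0):=0 .
\]
The function $U$ is convex and bounded below. Limits are taken as $h\to0^+$ unless stated otherwise.

\subsection{Auxiliary lemmas}

\subsubsection{Rescaling}

Let $c(x,y):=2[\varphi(x)-\varphi(y)-\langle T(y),x-y\rangle]$, and put
\[
c_h(x,z):=h^{-2}c(x,x+hz),\qquad c_0(x,z):=\|z\|^2_{A(x)} .
\]
Taylor's formula and \ref{A2} give
\begin{equation}\label{eq:taylor}
\sigma_m\|z\|^2\le c_h(x,z)\le\sigma_M\|z\|^2,\qquad c_h\to c_0\ \text{ pointwise}.
\end{equation}
For a finite measure $\gamma\ll\mu\otimes\mu$, define $\rho_\gamma:=h^d\,d\gamma/d(\mu\otimes\mu)$ and the convex functional
\[
E_h(\gamma):=\int\big[h^{-2}c+\ell(\rho_\gamma)\big]\,d\gamma
=h^{-d}\int\big[h^{-2}c\,\rho_\gamma+U(\rho_\gamma)\big]\,d(\mu\otimes\mu)\in(-\infty,\infty].
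\]
Let $V_h$ be the infimum of $E_h$ over all $\gamma\in\Pi(\mu,\mu)$ with $\gamma\ll\mu\otimes\mu$.

\begin{lemma}\label{le:rescale}
We have
\[
V_h=\frac{\ROT_{\eps,p}-\OT}{\eps^{2/D}}\quad\text{if }p>1,\qquad
V_h=\frac{\EOT_\eps-\OT}{\eps}+\frac d2\log\eps\quad\text{if }p=1 .
\]
\end{lemma}

\begin{proof}
By \ref{A2}, $T$ is a $C^1$ diffeomorphism of $\R^d$. Hence $(x,y)\mapsto(x,T(y))$ maps $\Pi(\mu,\mu)$ bijectively onto $\Pi(\mu,\nu)$ and preserves densities relative to the product measures. With $\psi:=\|\cdot\|^2-2\varphi\in L^1(\mu)$,
\[
\|x-T(y)\|^2=\|y-T(y)\|^2+c(x,y)+\psi(x)-\psi(y).
\]
The image of $\gamma\in\Pi(\mu,\mu)$ therefore has transport cost $\int\|y-T(y)\|^2d\mu+\int c\,d\gamma$. Since $c\ge0$ vanishes on the diagonal, the first term is $\OT$. For $p>1$, the penalty is $\eps h^{-d(p-1)}\int\ell(\rho_\gamma)\,d\gamma=h^2\int\ell(\rho_\gamma)\,d\gamma$. For $p=1$, it is $h^2\int\ell(\rho_\gamma)\,d\gamma-\frac d2\eps\log\eps$.
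\end{proof}

\subsubsection{Local profiles}

The conjugate $U^*(s):=\sup_{a\ge0}\{sa-U(a)\}$ is $e^{s-1}$ for $p=1$ and $(p-1)(s_+/p)^{p/(p-1)}$ for $p>1$. On $\{f>0\}$, define $J:=\sqrt{\det A}/f$ and
\begin{align*}
t&:=1+\log J-\tfrac d2\log\pi,& v&:=t-1&&\text{if }p=1,\\
t&:=p\,(J/\mathfrak B_{d,p})^{2(p-1)/D},& v&:=\mathfrak C_{d,p}\,J^{2(p-1)/D}&&\text{if }p>1 .
\end{align*}
The local profile is
\[
k(x,z):=(U^*)'\big(t(x)-c_0(x,z)\big),
\]
with $k(x,\cdot):=0$ if $f(x)=0$. It is even in $z$.

\begin{lemma}\label{le:profile}
At every $x$ with $f(x)>0$,
\begin{equation}\label{eq:profile}
f\int k\,dz=1,\qquad f\int\big[c_0+\ell(k)\big]k\,dz=t-f\int U^*(t-c_0)\,dz=v .
\end{equation}
\end{lemma}

\begin{proof}
The middle equality follows from the first one and the equality case $U(k)+U^*(t-c_0)=(t-c_0)k$ of Young's inequality. We check the other two.

For $p=1$, the function $fk=\pi^{-d/2}\sqrt{\det A}\,e^{-c_0}$ is a Gaussian density in $z$, and $U^*(t-c_0)=k$. This gives both.

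For $p>1$, put $b:=\frac d2+\frac1{p-1}=\frac D{2(p-1)}$. For $s>0$, substitute $A^{1/2}z$ for $z$ and use polar coordinates:
\[
f\int(U^*)'(s-c_0)\,dz=\frac{\omega_{d-1}}J\int_0^{\sqrt s}\Big(\frac{s-r^2}p\Big)^{\frac1{p-1}}r^{d-1}\,dr
=\frac{\mathfrak B_{d,p}}J\Big(\frac sp\Big)^b=\Big(\frac st\Big)^b .
\]
Taking $s=t$ gives the first equality. Integrating over $s\in(0,t)$ gives $f\int U^*(t-c_0)\,dz=t/(b+1)$, and $tb/(b+1)=tD/(d(p-1)+2p)=v$.
\end{proof}

The change of variables formula gives $f=(f_\nu\circ T)\det A$ a.e., so $J=[f\cdot f_\nu\circ T]^{-1/2}$ holds $\mu$-a.e. Hence
\[
V:=\int v\,d\mu=\begin{cases}-\frac12\big[\Ent(\mu)+\Ent(\nu)\big]-\frac d2\log\pi\in[-\infty,\infty),&p=1,\\[2pt]
\mathfrak C_{d,p}\,\cK(\mu,\nu,p),&p>1 .\end{cases}
\]
By Lemma~\ref{le:rescale}, \emph{the limits in both theorems say that $V_h\to V$.}

\subsection{Proof of the lower bound}

We shall use twice that translations are continuous in $L^1$: for $F\in L^1(\R^d)$ and fixed $z$, the norm $\|F(\cdot+hz)-F\|_1$ tends to zero, and it is at most $2\|F\|_1$.

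\begin{proposition}\label{pr:lower}
For every $p\ge1$, we have $\liminf V_h\ge V$.
\end{proposition}

\begin{proof}
For $p=1$, we may assume $V>-\infty$, and we set $S:=\{f>0\}$. For $p>1$, we fix $R>1$ and set $S:=\{1/R\le f\le R\}$, so that $t$ is bounded on $S$. In both cases $t$ is $\mu$-integrable on $S$. For $h\ge0$, let
\[
W_h(x,z):=\mathbf 1_S(x)\,f(x)\,U^*\big(t(x)-c_h(x,z)\big).
\]
By \eqref{eq:taylor}, $W_h\to W_0$ pointwise and $0\le W_h\le\overline W(z)$ for an integrable function $\overline W$. Indeed, we can take $\overline W=Ce^{-\sigma_m\|z\|^2}$ for $p=1$ and $\overline W=C\mathbf 1_{\ball(0,C)}$ for $p>1$.

Let $\gamma\in\Pi(\mu,\mu)$ with $\gamma\ll\mu\otimes\mu$. For $x\in S$, Young's inequality gives
\[
h^{-2}c\,\rho_\gamma+U(\rho_\gamma)\ge t(x)\rho_\gamma-U^*\big(t(x)-h^{-2}c\big).
\]
The points $x\notin S$ can be dropped: they are $\mu$-null for $p=1$, and the left side is nonnegative for $p>1$. Integrate against $h^{-d}\mu\otimes\mu$, substitute $y=x+hz$, and minimize over $\gamma$ to obtain
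\[
V_h\ge\int_St\,d\mu-\iint W_h(x,z)\,f(x+hz)\,dx\,dz .
\]
Replacing $f(x+hz)$ by $f(x)$ changes the double integral by at most
\[
\int\overline W(z)\,\|f(\cdot+hz)-f\|_1\,dz\longrightarrow0 .
\]
By dominated convergence and \eqref{eq:profile}, the double integral thus tends to $\int_S(t-v)\,d\mu$. Hence $\liminf V_h\ge\int_Sv\,d\mu$. For $p=1$ this is the claim. For $p>1$, let $R\to\infty$ and use $v\ge0$.
\end{proof}

This proves Theorem~\ref{th:p} in case (iii).

\section{Upper bound}\label{se:upper}

In this section we assume either $1\le p\le2$ and (M), or $p>2$ and (L). These are the remaining cases of the two theorems.

\subsection{Auxiliary lemmas}

The first lemma gives the finiteness assertion of Theorem~\ref{th:p}. It is verified in Section~\ref{se:omitted}.

\begin{lemma}\label{le:finite}
We have $v_+\in L^1(\mu)$.
\end{lemma}

\subsubsection{The leading subcoupling}

\begin{lemma}\label{le:lead}
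There are measures $\alpha_h\ll\mu\otimes\mu$ with both marginals equal to $(1-r_h)\mu$, where $0\le r_h\le1$, such that
\[
\int r_h\,d\mu\to0\qquad\text{and}\qquad\limsup E_h(\alpha_h)\le V .
\]
\end{lemma}

\begin{proof}
We use the coordinates $(x,z)$ for the pair $(x,x+hz)$. Exchanging the two points of the pair is then the involution $\iota(x,z):=(x+hz,-z)$, which preserves Lebesgue measure. Define
\[
G(x,z):=f(x)^2k(x,z),\qquad G_h:=\min\{G,\,G\circ\iota\},
\]
and let $\alpha_h$ be the measure with density $G_h$ in these coordinates. As $G_h$ vanishes where $f(x)f(x+hz)=0$, we have $\alpha_h\ll\mu\otimes\mu$.

\emph{Marginals.} Since $G_h\circ\iota=G_h$, the measure $\alpha_h$ is symmetric. By \eqref{eq:profile}, its marginal density is $\int G_h\,dz\le\int G\,dz=f$, which defines $r_h$. Since $G$ is integrable and even in $z$,
\[
\int r_h\,d\mu=\|G-G_h\|_1\le\int\big\|G(\cdot+hz,z)-G(\cdot,z)\big\|_1\,dz\longrightarrow0 .
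\]

\emph{Energy.} First, $H:=\big[\sigma_M\|z\|^2+\ell(k)_+\big]G$ is integrable, by Lemma~\ref{le:finite}. For $p>1$, this is because $H\le C[c_0+\ell(k)]G$, whose integral is $CV$ by \eqref{eq:profile}. For $p=1$, it is because $\ell(k)=v-c_0\le v$ and the Gaussian densities $fk$ have uniformly bounded second moments.

A minimum is at most the geometric mean. So on $\{G_h>0\}$,
\[
\rho_{\alpha_h}=\frac{G_h(x,z)}{f(x)f(x+hz)}\le\sqrt{k\cdot(k\circ\iota)},
\qquad\text{and hence}\qquad
\ell(\rho_{\alpha_h})\le\frac{\ell(k)+\ell(k\circ\iota)}2 .
\]
By symmetry, $\ell(k)$ and $\ell(k\circ\iota)$ have the same integral against $G_h$, which exists in $[-\infty,\infty)$. Therefore
\[
E_h(\alpha_h)\le\iint\big[c_h+\ell(k)\big]G_h\,dx\,dz .
\]
The integrand is at most $H$. Since $G_h\to G$ in $L^1$, every sequence $h\to0$ has a subsequence along which the integrand converges a.e.\ to $[c_0+\ell(k)]G$. Fatou's lemma and \eqref{eq:profile} now give
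\[
\limsup E_h(\alpha_h)\le\iint\big[c_0+\ell(k)\big]G\,dx\,dz=V .\qedhere
\]
\end{proof}

\subsubsection{The remainder}

\begin{lemma}\label{le:rem}
Let $0\le r_h\le1$ be any Borel functions with $\int r_h\,d\mu\to0$. For $h\le1$, there are numbers $\theta_h\in[0,1]$, equal to zero if $p\le2$, and measures $\zeta_h\ll\mu\otimes\mu$ with both marginals equal to $[\theta_h+(1-\theta_h)r_h]\mu$, such that
\[
|\zeta_h|\to0\qquad\text{and}\qquad\limsup E_h(\zeta_h)\le0 .
\]
\end{lemma}

\begin{proof}
We drop the subscript $h$ from $r,\theta,\zeta$. If $r=0$ holds $\mu$-a.e., take $\theta=0$ and $\zeta=0$. Otherwise, we choose below a number $\theta$ and a finite Borel partition of $\supp\mu$ into cells $Q$, and we set
\[
s:=\theta+(1-\theta)r\le1,\qquad\lambda:=s\mu,\qquad
\zeta:=\sum_{Q:\,\lambda(Q)>0}\frac{\lambda|_Q\otimes\lambda|_Q}{\lambda(Q)} .
\]
Both marginals of $\zeta$ are $\lambda$. The block $Q\times Q$ has mass $\lambda(Q)$, and on it
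\begin{equation}\label{eq:block}
\rho_\zeta(x,y)=\frac{h^ds(x)s(y)}{\lambda(Q)}\le\frac{h^ds(x)}{\lambda(Q)} .
\end{equation}
Recall also that $c(x,y)\le\sigma_M\|x-y\|^2$.

\emph{Case $1\le p\le2$.} Take $\theta:=0$ and $m:=\int wr\,d\mu$. Then $|\zeta|\le m$, and $m\to0$ because $w\in L^1(\mu)$ and $r$ is bounded and tends to zero in measure. Let $n:=\lceil m^{1/4}/h\rceil$. Cut $\R$ into $n$ intervals of equal mass for the measure $(1+|u|)^{-1-\beta/2}\,du$, whose total mass is $4/\beta$. Two numbers $a,b$ in the same interval satisfy
\[
|a-b|\le\frac4{\beta n}\big(1+\max\{|a|,|b|\}\big)^{1+\beta/2}.
\]
The cells are the $n^d$ products of these intervals, intersected with $\supp\mu$. Two points of one cell satisfy $\|x-y\|^2\le Cn^{-2}[w(x)+w(y)]$. Moreover, $\ell(\rho_\zeta)\le1+\rho_\zeta$ since $p\le2$, and by \eqref{eq:block} each block contributes at most $h^d$ to $\int\rho_\zeta\,d\zeta$. Thus
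\[
E_h(\zeta)\le\frac{Cm}{(nh)^2}+m+(nh)^d\le Cm^{1/2}+m+(m^{1/4}+h)^d\longrightarrow0 .
\]

\emph{Case $p>2$.} Take $\theta:=\|r\|_{L^p(\mu)}$, which tends to zero. Then $s\ge\theta>0$ and $|\zeta|\le\|s\|_{L^p(\mu)}\le2\theta$. Choose a maximal family of points $x_i\in\supp\mu$ with mutual distances at least $2h$. It is finite by (L), as the balls $\ball(x_i,h)$ are disjoint. Form the cells by assigning each point of $\supp\mu$ to the nearest $x_i$, with ties going to the smallest index. The cell $Q$ of $x_i$ has diameter at most $4h$ and contains $\ball(x_i,h)\cap\supp\mu$. So $\lambda(Q)\ge\theta\kappa h^d$, and \eqref{eq:block} gives $\rho_\zeta\le s(x)/(\kappa\theta)$. Thus
\[
E_h(\zeta)\le16\sigma_M|\zeta|+(\kappa\theta)^{1-p}\int s^p\,d\mu\le C\theta\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorems~\ref{th:p} and~\ref{th:eot}}

\begin{proof}
By Proposition~\ref{pr:lower} and Lemma~\ref{le:finite}, it remains to show $\limsup V_h\le V$. Take $\alpha_h,r_h$ from Lemma~\ref{le:lead}, and then $\theta_h,\zeta_h$ from Lemma~\ref{le:rem}. Put $\alpha_h':=(1-\theta_h)\alpha_h$. Then
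\[
\alpha_h'+\zeta_h\in\Pi(\mu,\mu).
\]
Also $E_h(\alpha_h')\le E_h(\alpha_h)$: the two measures coincide for $p\le2$, and $E_h$ is monotone for $p>2$.

For $0<\delta<1$ and any finite $\gamma\ll\mu\otimes\mu$, the definition of $E_h$ gives
\[
\delta E_h(\gamma/\delta)\le\delta^{1-p}E_h(\gamma)+|\gamma|\log\tfrac1\delta ,
\]
with equality for $p=1$. Using convexity, then this bound for $1-\delta$ and for $\delta$, we get
\begin{align*}
V_h\le E_h(\alpha_h'+\zeta_h)&\le(1-\delta)E_h\Big(\frac{\alpha_h'}{1-\delta}\Big)+\delta E_h\Big(\frac{\zeta_h}\delta\Big)\\
&\le(1-\delta)^{1-p}E_h(\alpha_h)+\log\tfrac1{1-\delta}+\delta^{1-p}E_h(\zeta_h)+|\zeta_h|\log\tfrac1\delta .
\end{align*}
By the two lemmas, $\limsup V_h\le(1-\delta)^{1-p}V+\log\frac1{1-\delta}$, also when $V=-\infty$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\section{Omitted proofs}\label{se:omitted}

\begin{proof}[Proof of Lemma~\ref{le:lipschitz}]
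The Lipschitz condition provides $L,r_0>0$ with the following property. For each $x_0\in\partial\Omega$, in suitable orthonormal coordinates, $\Omega$ agrees in $\ball(x_0,r_0)$ with the strict epigraph of an $L$-Lipschitz function. Let $x\in\overline\Omega$. If $x$ is at distance at least $r_0/2$ from $\partial\Omega$, then $\ball(x,r_0/2)\subset\Omega$. Otherwise, in the coordinates at a nearest boundary point, $\Omega$ contains the cone
\[
x+\big\{u=(u',u_d):\ \|u\|<r_0/2,\ u_d>L\|u'\|\big\}.
\]
In both cases, for $r\le1$, the volume of $\Omega\cap\ball(x,r)$ is at least $r^d$ times a positive constant that depends only on $d,L,r_0$. Multiplying by $\inf_\Omega f$ gives (L).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:finite}]
We have $J\le\sigma_M^{d/2}/f$. Under (L), Lebesgue's differentiation theorem shows that $f$ is $\mu$-a.e.\ bounded below by a positive constant, so $v$ is $\mu$-a.e.\ bounded above.

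Now let $1\le p\le2$ and assume (M). Since $2(p-1)/D\le2/(d+2)$, and since the logarithm grows more slowly than any power, $v_+\le C(1+f^{-2/(d+2)})$. Comparing $f$ with $w^{-(d+2)/2}$ shows that, on $\{f>0\}$,
\[
f\cdot f^{-2/(d+2)}\le wf+w^{-d/2}.
\]
The first term on the right is Lebesgue integrable by (M), and the second because $(2+\beta)d/2>d$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AWR} J.~Altschuler, J.~Weed, and P.~Rigollet. Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration. In \emph{Advances in Neural Information Processing Systems 30}, 2017.

\bibitem{Bennett} W.~R. Bennett. Spectra of quantized signals. \emph{Bell System Tech. J.}, 27:446--472, 1948.

\bibitem{BD} L.~J. Billera and P.~Diaconis. A geometric interpretation of the Metropolis--Hastings algorithm. \emph{Statist. Sci.}, 16(4):335--339, 2001.

\bibitem{BSR} M.~Blondel, V.~Seguy, and A.~Rolet. Smooth and sparse optimal transport. In \emph{Proceedings of AISTATS}, 2018.

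\bibitem{CGN} C.~Cardoso-Perell\'o, A.~Gonz\'alez-Sanz, and M.~Nutz. Sharp asymptotics for regularized optimal transport. arXiv:2607.18191, 2026.

\bibitem{CDPS} G.~Carlier, V.~Duval, G.~Peyr\'e, and B.~Schmitzer. Convergence of entropic schemes for optimal transport and gradient flows. \emph{SIAM J. Math. Anal.}, 49(2):1385--1418, 2017.

\bibitem{CPT} G.~Carlier, P.~Pegon, and L.~Tamanini. Convergence rate of general entropic optimal transport costs. \emph{Calc. Var. Partial Differential Equations}, 62, 2023.

\bibitem{CT} G.~Conforti and L.~Tamanini. A formula for the time derivative of the entropic cost and applications. \emph{J. Funct. Anal.}, 280, 2021.

\bibitem{Cuturi} M.~Cuturi. Sinkhorn distances: Lightspeed computation of optimal transport. In \emph{Advances in Neural Information Processing Systems 26}, 2013.

\bibitem{EN} S.~Eckstein and M.~Nutz. Convergence rates for regularized optimal transport via quantization. \emph{Math. Oper. Res.}, 49, 2024.

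\bibitem{GGM} A.~Garriz-Molina, A.~Gonz\'alez-Sanz, and G.~Mordant. Infinitesimal behavior of quadratically regularized optimal transport and its relation with the porous medium equation. arXiv:2407.21528, 2024.

\bibitem{GL} S.~Graf and H.~Luschgy. \emph{Foundations of Quantization for Probability Distributions}. Lecture Notes in Mathematics 1730. Springer, 2000.

\bibitem{Hastings} W.~K. Hastings. Monte Carlo sampling methods using Markov chains and their applications. \emph{Biometrika}, 57(1):97--109, 1970.

\bibitem{NPPT} L.~Nenna, B.~Pass, P.~Pegon, and L.~Tocquec. First-order $\Gamma$-expansion for entropic optimal transport with non-degenerate costs. arXiv:2610.10257, 2026.

\bibitem{Pal} S.~Pal. On the difference between entropic cost and the optimal transport cost. \emph{Ann. Appl. Probab.}, 34, 2024. arXiv:1905.12206.

\bibitem{Tierney} L.~Tierney. A note on Metropolis--Hastings kernels for general state spaces. \emph{Ann. Appl. Probab.}, 8(1):1--9, 1998.

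\bibitem{Yang} J.~Yang. Sparsity and microscopic uniqueness in divergence-regularized quadratic optimal transport. arXiv:2612.48914.

\end{thebibliography}

\end{document}
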